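\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Mb}{\overline M}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Kodaira dimension of Hurwitz spaces\\ for targets of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, apart from finitely many numerical types, every Hurwitz space of primitive simple covers of degree at least $7$ of a curve of positive genus is of general type. For elliptic targets, covers are taken up to translation. The bound $7$ is independent of the target and of the number of branch points. The proof degenerates the target and finds a component of the limit which does not change when the degree is raised.
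\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Overview}

Let $X$ be a nonsingular projective curve of genus $h\geq1$ over $\C$. We study the birational type of the spaces of degree $d$ covers of $X$ with $b$ simple branch points.

For $d=3,4,5$ and large $b$, Kanev proved that the covers with fixed determinant form a unirational variety \cite{K2}. For elliptic $X$, results in the opposite direction are known when $b$ is very small. If $b=2$, Kani identified the space of covers up to translation with an open set of the modular curve $X(d)$, which is of general type exactly for $d\geq7$ \cite{Kani}. If $b=4$, Kanev obtained general type for primes $d\geq173$ from the moduli of abelian surfaces \cite[Theorem 5.2]{K1}. For the target $\PP^1$ with ordered branch points, see Farkas and Mullane \cite{FM}.

We show that Kani's threshold governs all $h$ and all $b$, with at most finitely many exceptions.

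\subsection{Hurwitz spaces}

\subsubsection{}
Let $b>0$ be even, and let $d\geq3$. A connected degree $d$ cover of $X$ is \emph{simple} if every branch point has $d-1$ preimages. It is \emph{primitive} if it is surjective on fundamental groups. A simple cover is primitive exactly when its monodromy group is $S_d$. By a theorem of Gabai and Kazez, the primitive simple covers with $b$ unordered branch points form an irreducible variety, see \cite{GK,Bu}.

For $h\geq2$, we denote this variety by $H_{b,d}(X)$. For $h=1$, we let $H_{b,d}(X)$ be its quotient by the translations of $X$. The dimensions are $b$ and $b-1$ respectively. Plurigenera always refer to nonsingular projective models.

\begin{tm}\label{main}
For all but finitely many triples $(h,b,d)$ with $h\geq1$, $b>0$ even, and $d\geq7$, the space $H_{b,d}(X)$ is of general type for every curve $X$ of genus $h$.
\end{tm}

In particular, there is an absolute constant $d_0$ such that $H_{b,d}(X)$ is of general type for all $d\geq d_0$, all $b$, and all $X$.

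\subsubsection{}
The following ranges contain no exceptions.

\begin{tm}\label{expl}
The space $H_{b,d}(X)$ is of general type in each of the cases
\begin{enumerate}
\item[(i)] $d\geq \frac b2+7$,
\item[(ii)] $d\geq \frac b6+1$ and $b\geq72$,
\item[(iii)] $d\geq7$ and $b\leq h$.
\end{enumerate}
\end{tm}

By \cite{K2}, Theorem \ref{main} fails in degrees $3,4,5$. We do not treat degree $6$, and we do not determine whether the exceptional set in Theorem \ref{main} is empty.

\subsection{Plan of the paper}

In Section \ref{deg}, we reduce to elliptic targets and degenerate to a nodal cubic. Certain spaces of covers of $\PP^1$, of degree $k$, appear in the limit for \emph{every} $d\geq k$. It suffices to find one such space of general type for each $b$, with $k=7$ when $b$ is large.

Section \ref{val} contains the estimates needed to extend pluricanonical forms. They are a variant of the Reid--Tai method used in \cite{HM}. In Section \ref{large}, we find a limit of general type for every $b\geq4$ among abelian covers of $M_{0,b+2}$. In Section \ref{many}, we treat $k=7$ and large $b$ by a Bogomolov inequality. The proofs are completed in Section \ref{end}.

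\section{Degeneration}\label{deg}

\subsection{Plurigenera}

A variety which is generically finite over a variety of general type is of general type. We also use three standard results.
\begin{enumerate}
\item[(P1)] For a proper surjection with connected fibers from a variety to a nonsingular curve, the $m$th plurigenus of any irreducible component of any fiber is at most that of the generic fiber \cite{Ta}.
\item[(P2)] Plurigenera are constant in smooth projective families \cite{Siu}.
\item[(P3)] If the base and the general fiber of a fibration are of general type, so is the total space \cite{Vi}.
\end{enumerate}

\begin{lm}\label{indep}
The plurigenera of $H_{b,d}(X)$ depend only on $(h,b,d)$.
\end{lm}

\begin{proof}
Consider a family of targets over a nonsingular curve $T$. Let $Z\to T$ be the pull-back of $\Mb_{h,b}\to\Mb_h$, or of $\Mb_{1,b}\to\Mb_{1,1}$ if $h=1$. It is smooth and projective, with relative normal crossings boundary. The space of covers with ordered branch points is finite \'etale over the interior. Normalize $Z$ in this space and divide by $S_b$. The result is a projective family $\overline H\to T$ compactifying the Hurwitz spaces.

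Near any point of $Z$, a coordinate vector field on $T$ has a lift which is tangent to the boundary and invariant under the stabilizer in $S_b$. The flow lifts to the normalization and descends to the quotient. Hence $\overline H\to T$ is analytically a product near each point. A resolution which is functorial for local analytic isomorphisms and smooth morphisms \cite{Wl} therefore resolves all fibers simultaneously. Now apply (P2).
\end{proof}

\subsection{Elliptic targets}

\subsubsection{}
Write $b=2g-2$. Fix positive integers $w=(w_1,\dots,w_\ell)$, the \emph{widths}, with $2\leq\ell\leq g$ and $w_1=1$. Let $V(w)$ be the moduli space of the following data:
\begin{enumerate}
\item[(i)] a nonsingular curve $C$ of genus $g-\ell$ with distinct points $p_1^\pm,\dots,p_\ell^\pm$,
\item[(ii)] a function $F$ on $C$, up to scale, with divisor $\sum w_i(p_i^+-p_i^-)$ and with $b$ simple branch points in $\C^*$,
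\item[(iii)] for each $i$, a tensor $\zeta_i=du_i\otimes dv_i\in T^*_{p_i^+}\otimes T^*_{p_i^-}$, where $u_i,v_i$ are local coordinates at $p_i^+,p_i^-$ satisfying $u_i^{w_i}=F$ and $v_i^{w_i}=1/F$.
\end{enumerate}
There are $w_i$ choices for $\zeta_i$, independent of the scale of $F$. The space $V(w)$ has pure dimension $b-1$. The group $G\subset S_\ell$ of permutations preserving $w$ acts on it.

\begin{pr}\label{cyl}
If $V(w)/G$ has a component of general type, then $H_{b,d}(E)$ is of general type for every elliptic curve $E$ and every $d\geq\sum w_i$.
\end{pr}

\begin{proof}
Let $m_1=1+d-\sum w_i$, let $m_i=1$ for $i>1$, and let $N=\prod w_i$. Choose an elliptic surface over a curve $B$ with a fiber of type $I_N$. In a suitable analytic coordinate $s$ on $B$, the nearby fibers are $\C^*/q^\Z$ with $q=s^N$. Let $\mathcal H$ be the family of Hurwitz spaces of the nonsingular fibers. The source curve defines a quasi-finite map $\mathcal H\to\Mb_g\times B$. Let $\mathcal Y$ be the normalization of the closure of the image in $\C(\mathcal H)$. Then $\mathcal H$ is open in $\mathcal Y$.

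Let $V'$ be a nonsingular variety, quasi-finite and dominant over a component of $V(w)$, which carries a family of the data (i)--(iii). We choose the component to lie over the given one. For $v\in V'$ and small $s$, plumb $C$ by the equations
\[
u_iv_i=t_i,\qquad t_i=s^{Nm_i/w_i}.
\]
Across the $i$th seam, $F$ changes by the factor $q^{m_i}$. We obtain a simple cover of $\C^*/q^\Z$ of degree $\sum w_im_i=d$. A loop around the first cylinder and a loop through the second map to generators of $\pi_1(\C^*/q^\Z)$, so the cover is primitive. For $s=0$, the source is the stable curve obtained by identifying each $p_i^+$ with $p_i^-$.

Since $\mathcal Y\to\Mb_g\times B$ is finite, the Riemann extension theorem yields a holomorphic map $\Psi(v,s)\in\mathcal Y$ near $s=0$. The map $\Psi_0=\Psi(\cdot,0)$ lifts an algebraic map through a finite morphism, so it is algebraic. It has finite fibers, and hence dominates a component $D$ of the special fiber. Moreover, $\Psi$ is open near $s=0$ because $\mathcal Y$ is normal of dimension $b$.

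We claim that if $\Psi_0(v)=\Psi_0(v')$, then $v$ and $v'$ agree in $V(w)/G$. By openness and continuity, we may assume instead that $\Psi(v,s)=\Psi(v',s)$, with $v,v'$ in a fixed compact set and $s\neq0$ as small as we please. Scale $F$ and $F'$ so that their branch points in $\C^*$ lie in a fixed annulus $U$. The translation relating the two covers is multiplication by a number $\lambda$ in a fixed compact subset of $\C^*$.

The preimage of $U$ in the first cover has a unique ramified component, $F^{-1}(U)$. So the isomorphism of covers restricts to $F^{-1}(U)\cong F'^{-1}(\lambda U)$. After filling in discs, we obtain $\iota:C\cong C'$ with $F'\iota=\lambda F$. The complement of $F^{-1}(U)$ consists of the $\ell$ cylinders. Hence $\iota(p_i^\pm)=p'^{\pm}_{\sigma(i)}$ for some $\sigma\in G$. We have
\[
\iota^*u'_{\sigma(i)}=\alpha_iu_i,\qquad \iota^*v'_{\sigma(i)}=\beta_iv_i,\qquad(\alpha_i\beta_i)^{w_i}=1.
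\]
Continuation along the cylinder gives $\alpha_i\beta_it_i=t_{\sigma(i)}$. Absolute values force $m_i=m_{\sigma(i)}$, and then $\alpha_i\beta_i=1$. Thus $\iota$ respects the tensors $\zeta_i$, and the claim holds.

Therefore $D$ dominates the given component of $V(w)/G$ and is of general type. We conclude by (P1) and Lemma \ref{indep}.
\end{proof}

\subsubsection{}
Let $\sH_{b,k}$ be the irreducible space of connected simple degree $k$ covers of $\PP^1$ with $b$ unordered branch points, modulo $PGL_2$.

\begin{pr}\label{trans}
Let $k\geq3$ and $b\geq6$. If $\sH_{b,k}$ is of general type, then so is $H_{b,d}(E)$ for all $d\geq k$.
\end{pr}

\begin{proof}
Take $w=(1^k)$. A point of $V(w)/S_k$ is a cover of $\PP^1$ together with two unramified fibers and a bijection between them. The general fiber of $V(w)/S_k\to\sH_{b,k}$ is therefore birational to $(\widehat C\times\widehat C)/S_k$, where $\widehat C$ is the Galois closure. The curve $\widehat C$ has genus at least $2$. The diagonal action is free away from finitely many points, which give $A_1$ singularities. So the fiber is of general type. Apply (P3) and Proposition \ref{cyl}.
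\end{proof}

\subsection{Targets of higher genus}

\begin{pr}\label{high}
Let $b=\sum_{i=1}^n(b_i-1)$, with $n$ even and $2\leq n\leq h$. If the spaces $H_{b_i,d}(E)$ are of general type, then so is $H_{b,d}(X)$.
\end{pr}

\begin{proof}
Degenerate the target to a curve $X'$ of genus $h-n$ with elliptic tails $E_1,\dots,E_n$. Over $E_i$, take any primitive simple cover with $b_i$ branch points, one of which is the node. Over $X'$, take a fixed double cover branched at the $n$ nodes, together with $d-2$ trivial sheets. If $h=2$, omit $X'$ and glue the tails directly.

We obtain a $b$-dimensional family of admissible covers. These smooth along with the target \cite{HM}, and the smoothings have monodromy $S_d$. So the family gives a component of the special fiber in the closure of the family of Hurwitz spaces. The component is generically finite over $\prod H_{b_i,d}(E_i)$. Apply (P1) and Lemma \ref{indep}.
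\end{proof}

\section{Valuations}\label{val}

\subsection{Weights}

Let $\nu=r\cdot\ord_D$ be a divisorial valuation of a function field, with $r\in\Q_{>0}$. As in \cite{MN}, the \emph{weight} of a rational $m$-canonical form $\eta$ is
\[
\wt_\nu(\eta)=r\Big(\frac{\ord_D\eta}{m}+1\Big).
\]
The weight is unchanged by taking powers of $\eta$ and by extending $\nu$ to a finite extension field. A form is regular on a nonsingular projective model exactly when its weight is at least $1$ for all $\nu=\ord_D$. Top wedge products of logarithmic differentials have nonnegative weight.

Let $x_1,\dots,x_n$ be the markings of $M_{0,n}$. Given symmetric rational exponents with $\sum_{\beta\neq\alpha}a_{\alpha\beta}=2$ for every $\alpha$, a power of
\[
\eta_a=\frac{dx_1\cdots dx_n}{\mathrm{vol}(PGL_2)}\prod_{\alpha<\beta}(x_\alpha-x_\beta)^{-a_{\alpha\beta}}
\]
is a pluricanonical form on $M_{0,n}$. Let $\delta_S=\delta_{S^c}$ be the boundary divisors of $\Mb_{0,n}$, and let $\nu_S$ be the value of $\nu$ on a local equation of $\delta_S$. Rescaling the points of $S$ shows
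\begin{equation}\label{wt}
\wt_\nu(\eta_a)=A(\nu)+\sum_{\delta_S}c_S\,\nu_S,\qquad c_S=|S|-1-\sum_{\{\alpha,\beta\}\subset S}a_{\alpha\beta}.
\end{equation}
Here $A(\nu)\geq0$ is the weight of a generator of the log canonical bundle of $\Mb_{0,n}$ at the center of $\nu$. If $\nu$ is integer valued and centered in $M_{0,n}$, then $A(\nu)\geq1$.

\subsection{Inertia}

Let $n\geq5$, and let $L$ be a finite extension of $\C(M_{0,n})$ to which the action of a subgroup $G\subset S_n$ lifts. Let $\nu$ be an extension to $L$ of a valuation $\ord_D$ of $L^G$. The inertia group has a generator $\gamma$ for which $\gamma^*f/f$ has residue $e^{2\pi i\nu(f)}$ for all $f\in L^*$. In particular, $\nu$ takes values in $\frac1e\Z$, where $e$ is the order of $\gamma$.

A general point of the center of $\nu$ is a stable curve on which $\gamma$ acts. Its nodes are the $S$ with $\nu_S>0$. A component is \emph{fixed} if $\gamma$ is the identity on it, \emph{rotated} if $\gamma$ preserves it but is not the identity, and \emph{moved} otherwise. A \emph{leaf} is a component with one node.

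\begin{lm}\label{age}
The number $A(\nu)$ is at least the sum of the following terms:
\begin{enumerate}
\item[(i)] $\frac{r-1}2$ for each orbit of $r$ nodes,
\item[(ii)] $\frac{m-3}2$ for each orbit of moved components with $m$ special points,
\item[(iii)] $\frac{r(k-1)}2-e_f$ for each component rotated with order $k$, with $r$ free orbits of special points and $f$ fixed special points. Here $e_2=0$, $e_1=\frac{k-1}k$, and $e_0=1$.
\end{enumerate}
If $S$ joins a fixed component to a component on which $\gamma$ has order $k\geq1$, then $\nu_S\in\frac1k\Z$.
\end{lm}

\begin{proof}
Choose local parameters $t_S,z_j$ on $\Mb_{0,n}$ such that the $t_S$ define the boundary and are permuted up to scalars, and the $z_j$ are eigenfunctions. Let $f_i$ be an eigenbasis of the span of the $t_S$, chosen orbit by orbit. Since $\bigwedge d\log f_i\wedge\bigwedge d\log z_j$ has nonnegative weight,
\[
A(\nu)\geq\sum\nu(f_i)-\sum\nu_S+\sum\nu(z_j).
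\]
For an orbit of $r$ nodes, the $r$ values $\nu(f_i)\geq\nu_S$ are distinct and congruent modulo $\frac1r$. This gives (i).

If $z_j$ has eigenvalue $e^{2\pi i\theta}$ with $0\leq\theta<1$, then $\nu(z_j)\geq\theta$. The $z_j$ are coordinates on the boundary stratum. Moved components contribute induced representations, which gives (ii). The tangent space to the moduli of a rotated component is the sum of the tangent lines at the special points, modulo $\mathfrak{sl}_2=1+\chi+\chi^{-1}$. Free orbits contribute regular representations of $\Z/k$, and the two fixed points contribute $\chi^{\pm1}$. This gives (iii). Finally, in the last assertion, the eigenvalue of $t_S$ is a $k$th root of unity.
\end{proof}

\begin{lm}\label{edge}
Let $S$ join a fixed component to a component $R$ rotated with order $k$. The sum of $\nu_S$ and the terms of Lemma \ref{age} belonging to $R$ and its nodes is at least $1$, unless $R$ is a leaf with $k\in\{2,3\}$ cyclically permuted markings. In that case, $\nu_S\geq\frac1k$ and the term of $R$ is $\frac{k-2}3$, so the sum is at least $\frac12$.
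\end{lm}

\begin{proof}
We have $r\geq1$ and $\nu_S\geq\frac1k$. If $f=2$, the sum is at least $\frac{k-1}2+\frac1k\geq1$. If $f=1$, it is at least $\frac{r(k-1)}2-1+\frac2k$. This is always at least $\frac12$, and is at least $1$ unless $r=1$ and $k\leq3$. If the free orbit consists of nodes, we gain another $\frac12$.
\end{proof}

\section{Covers of large degree}\label{large}

\subsection{Overview}

We take $\ell=g$, so $C$ is rational. Let
\[
w=(1,3,5)\ \text{ if } g=3,\qquad w=(1^{g-3},2,3,4)\ \text{ if } g\geq4.
\]
In both cases, $\sum w_i=g+6$.

\begin{pr}\label{abel}
For these widths, $V(w)/G$ is of general type.
\end{pr}

Computing the leading terms of $F$ shows that $V(w)$ is open in the cover of $M_{0,2g}$ given by
\[
y_i^{w_i}=\prod_{j\neq i}\lambda_{ij}^{w_j},\qquad
\lambda_{ij}=\frac{(p_i^+-p_j^+)(p_i^--p_j^-)}{(p_i^+-p_j^-)(p_i^--p_j^+)}.
\]
The cover is irreducible, since along $p_1^+=p_i^+$ the $i$th equation is totally ramified and the others are unramified.

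For a set $S$ of markings, let $\epsilon_i=1_S(p_i^+)-1_S(p_i^-)$. The order of $\lambda_{ij}$ along $\delta_S$ is $\epsilon_i\epsilon_j$. Write $Q_{ij}=\nu(\lambda_{ij})$. If $\nu$ is integer valued on $\C(V(w))$, then
\begin{equation}\label{cong}
\sum_{j\neq i}w_jQ_{ij}\equiv0\pmod{w_i}\quad\text{for all }i.
\end{equation}

Call a pair of markings \emph{mixed} if their widths differ. If $\nu_S=1$ for a mixed pair $S$ and all other $\nu_{S'}$ vanish, then \eqref{cong} fails. Consider the condition
\begin{equation}\label{cond}
c_S\geq\tfrac12\ \text{ for mixed pairs},\qquad c_S\geq1\ \text{ for all other }\delta_S.
\end{equation}
By \eqref{wt}, it implies $\wt_\nu(\eta_a)\geq1$ for every integer valued $\nu$.

For $g\geq4$, call the markings of width $1$ \emph{narrow} and the other six \emph{wide}. Set $a_{\alpha\beta}=\frac13$ for a narrow and a wide marking, $a_{\alpha\beta}=\frac{6-g}6$ for a mixed pair of wide markings, and $a_{\alpha\beta}=0$ otherwise. Suppose $S$ contains $s$ narrow markings, $t$ wide markings, and $m$ mixed wide pairs. After passing to $S^c$, we may assume $t\leq3$. Then
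\begin{equation}\label{cs}
c_S=s+t-1-\frac{st}3-\frac{m(6-g)}6.
\end{equation}
This is at least $\frac23$ for mixed pairs and at least $1$ otherwise. For $g\geq5$, it exceeds $1$ unless $S$ is a pair.

\subsection{The case $g\geq5$}

We show that \eqref{cond} implies $\wt_\nu(\eta_a)\geq1$ also when the inertia $\gamma\in G$ is nontrivial. Choose a component $R_0$ at which the wide markings lie in at least three directions, with at most three in each direction. Since $\gamma$ fixes the wide markings, $R_0$ is fixed.

Follow the path from $R_0$ to a marking moved by $\gamma$. Let $R$ be the first rotated component, and let $S$ be the node before it. Neither side of $S$ is a mixed pair, so $c_S\geq1$. By Lemma \ref{edge}, we are done unless $R$ is a leaf carrying a single cycle of $\gamma$. But $\gamma$ has a nontrivial cycle among the $p_i^+$ and another among the $p_i^-$. Two such leaves contribute at least $\frac12$ each.

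Consider the cross-ratios
\[
\xi=\frac{(x_\alpha-x_\beta)(x_{\alpha'}-x_{\beta'})}{(x_\alpha-x_{\beta'})(x_{\alpha'}-x_\beta)},
\]
with $\alpha,\alpha'$ narrow and $\beta,\beta'$ wide. They generate $\C(M_{0,2g})$, and they have order $0$ along pairs of equal width. For large divisible $m$, the forms $\eta_a\xi^{1/m}$ therefore still satisfy \eqref{cond}. The forms $\eta_a^m$ and $\eta_a^m\xi$ generate a $G$-stable graded algebra of transcendence degree $2g-2$. Its invariants have the same transcendence degree and are regular on a nonsingular projective model of $V(w)/G$. This proves Proposition \ref{abel} for $g\geq5$.

\subsection{The cases $g=3,4$}

\subsubsection{}
Here $G$ is trivial, so all valuations are integer valued. We will find $a$ and a monomial $u$ in the $\lambda_{ij}$ such that
\begin{enumerate}
\item[$(*)$] $\wt_\nu(\eta_a)\geq1$, and equality implies $\nu(u)>0$ or $Q=0$.
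\end{enumerate}
We will have $c_S\geq\frac12$, so $|Q_{ij}|\leq2\wt_\nu(\eta_a)$, and the weights will lie in $\frac16\Z$. Then $(*)$ implies that $\eta_a^mu^2$ and $\eta_a^mu^2\lambda_{ij}$ are regular for large divisible $m$. The $\lambda_{ij}$ define a generically finite map: if $p_1^+=0$, $p_1^-=\infty$, and $p_2^-=1$, then $\lambda_{1j}=p_j^+/p_j^-$, and $\lambda_{2j}$ leaves finitely many choices for $p_j^-$. So $(*)$ suffices.

\subsubsection{}
For $g=4$, use the exponents above. Suppose $\wt_\nu(\eta_a)=1$ and $Q\neq0$. By \eqref{cs}, there is a single node $S$, with $\nu_S=c_S=1$, and $\epsilon$ has at least three nonzero entries. Up to sign, the solutions of \eqref{cong} are
\[
\epsilon=(1,1,\pm1,0),\quad(1,0,1,-1),\quad(1,-1,-1,1).
\]
So $u=\lambda_{12}\lambda_{34}^{-2}$ satisfies $(*)$.

\subsubsection{}
For $g=3$, let $a_{\alpha\beta}=\frac12$ on mixed pairs and $0$ otherwise. Then $c_S=\frac12$ if the vector $(\epsilon_1\epsilon_2,\epsilon_1\epsilon_3,\epsilon_2\epsilon_3)$ is nonzero, and $c_S=1$ if it is zero. The nonzero vectors are the signed unit vectors and the sign vectors with product $+1$.

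If $\wt_\nu(\eta_a)\leq1$, then $Q=(Q_{12},Q_{13},Q_{23})$ is a sum of at most two such vectors. The congruences \eqref{cong} read
\[
Q_{12}\equiv Q_{23}\pmod3,\qquad Q_{13}\equiv2Q_{23}\pmod5.
\]
No single vector is a solution, so the weight is at least $1$. If $Q_{23}=0$, then $Q=0$. The solutions with $Q_{23}<0$ and entries of size at most $2$ are
\[
(-1,-2,-1),\quad(2,-2,-1),\quad(1,1,-2),\quad(-2,1,-2).
\]
None is a sum of two allowed vectors. So $u=\lambda_{23}$ satisfies $(*)$, and the proof of Proposition \ref{abel} is complete. \qed

\section{Covers with many branch points}\label{many}

\subsection{Overview}

We require the following input for Proposition \ref{trans}.

\begin{pr}\label{seven}
For large even $b$, the space $\sH_{b,7}$ is of general type.
\end{pr}

We apply a Bogomolov inequality to the bundles attached to representations of $S_7$, which were studied in \cite{CVZ}. Such inequalities were used on Hurwitz spaces in \cite{St,DP}. Twisting by components of singular fibers to improve them appears in \cite{GKo}.

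\subsection{Two pseudo-effective divisors}

\subsubsection{}
Order the branch points, and normalize $\Mb_{0,b}$ in the resulting Hurwitz space. We obtain the toroidal space of admissible covers. A rational piecewise linear function on its cone complex defines a $\Q$-Cartier divisor on a modification. We describe such a function by its value on the lengths $\nu_S$ of the nodes. With $s=|S|$, let
\[
\delta=\sum\nu_S,\qquad\psi=\sum\frac{s(b-s)}{b-1}\,\nu_S.
\]
The divisor $\delta$ is big, and $\psi$ represents the sum of the cotangent line classes.

Let $s\leq4$. The monodromy of a disc containing the points of $S$ is a product $\Gamma_S=\prod S_{k_i}$, generated by $s$ transpositions, of which $s_i$ lie in $S_{k_i}$. Set
\[
P_1=\sum_i\frac{s_i^2}{\binom{k_i}2},\qquad P_3=\sum_i\frac{2(k_i-2)s_i^2}{\binom{k_i}2},\qquad P_{22}=s^2-P_1-P_3.
\]
Call $S$ a \emph{caustic} if $s=2$ and $\Gamma_S=S_3$. Define
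\[
\theta_S=P_1-\tfrac7{65}P_3+\tfrac1{130}P_{22},
\]
with an additional term $\frac{64}{195}$ for a caustic. Put $\theta_S=0$ if both sides of the node have at least five markings. Let $\theta=\sum\theta_S\nu_S$.

Finally, consider collections of one to four nodes which cut off disjoint sets $S$ with $s\leq3$, and for which the remaining part of the target has intransitive monodromy. Let $\phi$ be the maximum of $\min\nu_S$ over these collections, or $0$ if there are none.

All four functions are symmetric in the branch points. They define $\Q$-divisors on a suitable nonsingular projective model $Y$ of $\sH_{b,7}$.

\begin{lm}\label{psef}
There is a constant $c$, independent of $b$, such that $\psi-\theta+\frac cb\delta$ is pseudo-effective for large $b$. For every $M>0$, the divisor $\psi-M\phi$ is pseudo-effective for large $b$.
\end{lm}

\subsubsection{}
We begin the proof. By \cite{BDPP}, it suffices to show nonnegativity on a general member $B$ of a covering family of curves in $Y$. We denote degrees on $B$ by the same letters, and we may assume $\delta>0$. After a base change, there is a family $\mathcal P\to B$ of stable rational curves with sections $\Sigma_1,\dots,\Sigma_b$, and an admissible Galois $S_7$-cover $\widehat{\mathcal C}\to\mathcal P$. Intersection numbers on covers of $\mathcal P$ will be divided by the degree.

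Let $\rho$ be an irreducible representation of dimension $r$. Let $\chi_2,\chi_3,\chi_{22}$ be its character values on the indicated cycle types, divided by $r$. Let $\cE\subset\rho\otimes\cO_{\widehat{\mathcal C}}$ be the bundle of sections whose value at each ramification point is fixed by the corresponding transposition. The ramification divisor is $\frac12\sum\Sigma_i$, of square $-\frac14\psi$. The quotient $(\rho\otimes\cO)/\cE$ is trivial of rank $\frac r2(1-\chi_2)$ on each of its components. Hence
\begin{equation}\label{disc}
\Delta(\cE):=\frac{c_1(\cE)^2}{2r}-\ch_2(\cE)=\frac{r(1-\chi_2^2)}{32}\,\psi.
\end{equation}

Let $Z$ be an effective vertical divisor near which $\cE=\bigoplus\cE_j$, with ranks $r_j$. Choose $a_j\in\Q$ with $\sum r_ja_j=0$, and replace $\cE$ near $Z$ by $\bigoplus\cE_j(a_jZ)$. We do this on a nonsingular surface, generically finite over $\widehat{\mathcal C}$, where the $a_jZ$ are integral. The class $c_1$ is unchanged, and $\Delta$ decreases by
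\begin{equation}\label{gain}
\sum_j\Big(a_j\,c_1(\cE_j)\cdot Z+\tfrac12r_ja_j^2Z^2\Big).
\end{equation}

Let $N=\omega_{\mathcal P/B}(\sum\Sigma_i)/(b-2)$. This class is nef, has degree $1$ on the fiber $f$, and has degree $0$ on each $\Sigma_i$. Let $\cE'$ result from twists satisfying
\begin{equation}\label{size}
\sum_Z\max_j|a_j|\,(Z\cdot N)=O(\delta/b).
\end{equation}
Implied constants are independent of $b$ and $B$. We claim
\begin{equation}\label{bog}
\Delta(\cE')\geq-O(\delta/b).
\end{equation}

On the general fiber, $\cE$ is pulled back from a bundle on $\PP^1$ with a logarithmic connection of irreducible monodromy. For a general isomonodromic deformation of such a bundle, consecutive Harder--Narasimhan slopes differ by at most $1$ \cite[Theorem 1.3.4]{LL}. So the $f$-slope of a subsheaf of $\cE'$ exceeds that of $\cE'$ by less than $r$. The $N$-slope of $\cE'$ is $0$. The inclusion $\cE\subset\rho\otimes\cO$ and \eqref{size} bound the $N$-slope of every subsheaf above by $O(\delta/b)$.

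For the nef class $H=N+\frac\delta bf$, we therefore have $H^2\geq2\delta/b$ and $\mu_{\max}-\mu_{\min}=O(\delta/b)$. The Bogomolov inequality in the form \cite[Theorem 5.1]{La},
\[
2H^2\,\Delta(\cE')+r(\mu_{\max}-\mu)(\mu-\mu_{\min})\geq0,
\]
gives \eqref{bog}.

\subsubsection{}
Resolve the nodes of $\mathcal P$ by chains. For a node $S$ with $s\leq4$, let $Z_S$ be the divisor with multiplicity $\nu_S$ on the side containing $S$, decreasing to $0$ in unit steps along the chain. Then
\[
Z_S^2=-\nu_S,\qquad Z_S\cdot Z_{S'}=0\ \ (S\neq S'),\qquad Z_S\cdot N=\frac{(s-1)\nu_S}{b-2}.
\]
A decomposition of $\rho$ into irreducible $\Gamma_S$-modules splits $\cE$ near $Z_S$. For nested sets, we choose the inner decomposition to refine the outer one, so that all twists can be performed together.

Write $c_1(\cE_j)\cdot Z_S=r_j\mu_j\nu_S$, and let $\bar\mu=\frac1r\sum r_j\mu_j$. Take $a_j=\mu_j-\bar\mu$. Then \eqref{size} holds, and \eqref{gain} equals $\frac12\nu_S\sum r_j(\mu_j-\bar\mu)^2$.

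Let $T$ be the average of the sum of the $s$ transpositions under conjugation by $\Gamma_S$. It acts on the $j$th summand by $s+4\mu_j$. The total coefficients in $T^2$ of the identity, the $3$-cycles, and the double transpositions are $P_1$, $P_3$, and $P_{22}$. So \eqref{gain} equals
\begin{equation}\label{var}
\frac{r\nu_S}{32}\Big(P_1(1-\chi_2^2)+P_3(\chi_3-\chi_2^2)+P_{22}(\chi_{22}-\chi_2^2)\Big).
\end{equation}

At a caustic, we split further. After a base change, place the two branch points at $x=\pm2t^3$. The $S_3$-cover of the surrounding disc is
\[
uv=t^2,\qquad x=u^3+v^3.
\]
On the admissible model, the sections $(u,v)$ and $(v^2,u^2)$ split each $2$-dimensional summand as $\cO(\frac13Z_S)\oplus\cO(\frac23Z_S)$. The slope $-\frac12$ is replaced by $-\frac12\pm\frac16$. There are $\frac r3(1-\chi_3)$ such summands, so $\frac8{27}(1-\chi_3)$ is added inside the bracket of \eqref{var}.

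We use two representations:
\[
\begin{array}{c|cccc}
\rho&r&\chi_2&\chi_3&\chi_{22}\\\hline
(3,3,1)&21&1/21&-1/7&1/21\\
(4,2,1)&35&1/7&-1/35&-1/35
\end{array}
\]
Divide the two inequalities \eqref{bog} by $r$, and average with weights $\frac35$ and $\frac25$. The averages of $1-\chi_2^2$, $\chi_3-\chi_2^2$, $\chi_{22}-\chi_2^2$, and $1-\chi_3$ are
\[
\tfrac{104}{105}\cdot\big(1,\ -\tfrac7{65},\ \tfrac1{130},\ \tfrac{72}{65}\big).
\]
We obtain $\psi-\theta\geq-O(\delta/b)$, the first assertion of Lemma \ref{psef}.

\subsubsection{}
For the second assertion, let $\rho$ be the standard representation, so $\Delta(\cE)=\frac5{48}\psi$. In each fiber where $\phi$ has value $\phi_0>0$, choose a collection of nodes attaining the maximum. Let $Z$ have multiplicity $\phi_0$ on the remaining part of the target, decreasing to $0$ in unit steps along the chosen chains. Then $Z^2\geq-4\phi_0$ and $Z\cdot N\leq\phi_0$.

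By intransitivity, $\cE=\cO\oplus\cE_2$ near $Z$, where $\cE_2$ has rank $5$ and $c_1(\cE_2)\cdot Z\leq-\frac12(b-12)\phi_0$. Twist by $a_1=20M/b$ and $a_2=-4M/b$. Condition \eqref{size} holds, and \eqref{gain} is at least $M\phi_0$ for large $b$. Thus
\[
\tfrac5{48}\psi-M\phi\geq-O(\delta/b),
\]
with a constant depending on $M$. Since $\delta\leq\psi$, Lemma \ref{psef} is proven. \qed

\subsection{Proof of Proposition \ref{seven}}

\subsubsection{}
Take $a_{\alpha\beta}=\frac2{b-1}$. By \eqref{wt}, the form $\eta_a$ defines a canonical $\Q$-divisor $K_Y$ with coefficient $A+\psi-\delta-1$ at each prime divisor. For positive rational $\alpha,\varepsilon$, the divisor
\begin{equation}\label{rest}
K_Y-\alpha\Big(\psi-\theta+\frac cb\delta\Big)-\varepsilon\Big(\psi-\frac3\varepsilon\phi\Big)-\varepsilon\delta
\end{equation}
has coefficients $W(\nu)-1$, where
\[
W(\nu)=A(\nu)+\sum c'_S\nu_S+3\phi,\qquad
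c'_S=(1-\alpha-\varepsilon)\frac{s(b-s)}{b-1}-1+\alpha\theta_S-\frac{\alpha c}b-\varepsilon.
\]
Choose $\alpha$ slightly larger than $\frac12$, then $\varepsilon$ small, then $b$ large. For bounded $s$, the coefficient $c'_S$ is close to $s-1-\alpha(s-\theta_S)$. We find:
\[
\begin{array}{l|c|c}
\text{node}&\theta_S&c'_S\\\hline
s=2,\ \text{equal transpositions}&4&>2\\
s=2,\ \text{disjoint transpositions}&2+\frac1{65}&>1\\
s=2,\ \text{caustic}&\frac{268}{195}&>\frac23\\
s=3,\ \text{equal transpositions}&9&>3\\
s=3,\ \Gamma_S=S_4&\frac{111}{130}&>\frac34\\
s=3,\ \text{all others}&>1&>1\\
s=4&>0&>1\\
5\leq s\leq b/2&0&>1
\end{array}
\]
We will show $W(\nu)\geq1$ for every prime divisor $D$ of $Y$. Then \eqref{rest} is effective, and $K_Y$ is big by Lemma \ref{psef}.

\subsubsection{}
Suppose $W(\nu)<1$. By Lemma \ref{age}, at most two nodes are moved, every rotation has order at most $4$, and every component which is not fixed has at most eight special points. So the order of $\gamma$ is bounded independently of $b$. The positive $\nu_S$ are then bounded below, and the number of nodes is bounded above. For large $b$, some component $R_0$ has more than eight markings and is therefore fixed.

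If $R_0$ is the whole curve, then $\gamma=1$ and $A(\nu)\geq1$, a contradiction. So $R_0$ carries nodes. By Lemmas \ref{age} and \ref{edge}, a branch at $R_0$ with at least four markings would give $W(\nu)\geq1$. Hence each branch $S$ has $s\leq3$ and $\nu_S\geq\frac13$. Since $c'_S>\frac23$, there are at most four branches.

Fix the coordinate on $\PP^1$ by three markings of $R_0$. A small loop around $D$ determines a braid, supported in disjoint discs around the sets $S$. The isomorphism class of the cover returns to itself. So the braid acts on the monodromy as conjugation by some $\sigma\in S_7$, and $\sigma$ commutes with the monodromy of the complement of the discs. The latter group contains a transposition. If it were intransitive, then $3\phi\geq1$. So it is transitive, and it equals $S_7$ because $7$ is prime. Hence $\sigma=1$, and the braid fixes the transpositions in each disc.

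\subsubsection{}
Consider any branch $S$. If it is a leaf, its braid is a rotation through $\nu_S$ full turns.

Let $s=2$. The rotation fixes equal transpositions for $\nu_S\in\frac12\Z$, disjoint transpositions only for $\nu_S\in\Z$, and a caustic only for $\nu_S\in\frac32\Z$. In each case, $c'_S\nu_S>1$.

Let $s=3$ and $\Gamma_S\neq S_4$. By Lemmas \ref{age} and \ref{edge}, the branch must be a leaf with $\nu_S=\frac13$. A third of a turn sends $(\tau_1,\tau_2,\tau_3)$ to a triple beginning with $\tau_2,\tau_3$. So the three transpositions are equal, and $c'_S\nu_S>1$.

Let $s=3$ and $\Gamma_S=S_4$. A full turn acts as conjugation by a $4$-cycle. If the branch is a leaf, then $k\nu_S\in4\Z$ for some $k\leq3$, and $c'_S\nu_S>1$. Otherwise its first component is fixed, so $\nu_S\geq1$, and the inner node has length at least $\frac12$. Then $W(\nu)>\frac34+\frac13$.

Every case contradicts $W(\nu)<1$. \qed

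\section{Proofs of the Theorems}\label{end}

\subsection{Proof of Theorem \ref{expl}}

Let $h=1$. Case (i) follows from \cite{Kani} for $b=2$, and from Propositions \ref{cyl} and \ref{abel} for $b\geq4$.

For (ii), let $k=\lceil b/6\rceil+1$. The covers in $\sH_{b,k}$ have genus $g_0=\lfloor b/3\rfloor\geq24$, and the Brill--Noether number $2k-2-g_0$ is $0$, $1$, or $2$. Hence $\sH_{b,k}$ dominates $M_{g_0}$, with general fiber birational to $W^1_k$ \cite{ACG}. The base is of general type \cite{HM,EH}. A very general Jacobian is simple, so the components of $W^1_k$ are points or of general type \cite{Ue}. By (P3), $\sH_{b,k}$ is of general type, and Proposition \ref{trans} applies.

Let $h\geq2$. For (i) and (ii), apply Proposition \ref{high} to $(b_1,b_2)=(2,b)$. For (iii), take $n=b$ and all $b_i=2$. \qed

\subsection{Proof of Theorem \ref{main}}

By Propositions \ref{seven} and \ref{trans}, there is a constant $b_0$ such that $H_{b,d}(E)$ is of general type for all $b\geq b_0$ and all $d\geq7$. By Proposition \ref{high} with $(b_1,b_2)=(2,b)$, the same holds for all targets of higher genus. By Theorem \ref{expl}, an exceptional triple therefore satisfies
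\[
h<b<b_0,\qquad d<\tfrac b2+7.
\]
There are finitely many such triples. \qed

\end{document}
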